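\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}
\def\labelenumi{\rm(\roman{enumi})}
\begin{document}
\title{Tame Submanifolds of $\C^n$ and an Oka Principle for Their Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tame sets, holomorphic automorphisms, embeddings, Oka principle}
\begin{abstract}
We extend the theory of tame discrete sets to submanifolds of positive dimension. Every algebraic submanifold is tame.

For $n\ge4$, a biholomorphic map between tame submanifolds of $\C^n$ of codimension at least two extends to an automorphism of $\C^n$ if and only if there is no topological obstruction.
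\end{abstract}
\maketitle

\section{Introduction}

Rosay and Rudin \cite{RR} singled out the {\em tame} discrete subsets of $\C^n$. An infinite discrete set is tame as soon as some linear form is proper on it, and every bijection between two tame sets is induced by a holomorphic automorphism. For arbitrary discrete sets this is false.

Winkelmann \cite{W} made this extension property the first axiom of an $RR$-space and verified his axioms for Danielewski surfaces. Other ambient manifolds are treated in \cite{AU} and \cite{Dv}. In all this work the subset has dimension zero.

Here the ambient manifold is $\C^n$ and the subset has dimension $k\ge1$. Given two embeddings $f_0,f_1$ of a Stein manifold $Y$, we ask for an automorphism $\Phi$ with $\Phi\circ f_0=f_1$.

For algebraic embeddings there is an algebraic $\Phi$ if $n\ge2k+2$ (Kaliman \cite{K91}, Nori and Srinivas \cite{Sr}). There is a holomorphic one if $n=2k+1$ (Kaliman \cite{K15}, Feller and Stampfli \cite{FS}). These proofs use projections with at most isolated double points, which are not available for $n\le2k$.

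We answer the question for {\em tame} submanifolds, algebraic or not, in every codimension at least two, provided $n\ge4$. The automorphism exists precisely when a homotopy-theoretic substitute for it exists (Theorem~\ref{main}). Theorem~\ref{summary} lists consequences. The conjectures of \cite{W}, which concern other ambient manifolds, are not settled here.

The proof uses the bumps and handles of Oka theory \cite{F} and ends with a back-and-forth argument in the spirit of \cite{RR}. Its central step is the removal of intersections by one conjugated shear (Propositions~\ref{off} and~\ref{in}).

\section{Tame Submanifolds}

Throughout, $n\ge4$, $1\le k\le n-2$, and $Y$ is a Stein manifold of pure dimension $k$. The maps $f_0,f_1:Y\to\C^n$ are proper holomorphic embeddings, and $A_i=f_i(Y)$. They are {\em equivalent} if $\Phi\circ f_0=f_1$ for a holomorphic automorphism $\Phi$ of $\C^n$.

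\subsection{Tameness}
A {\em flag} is a pair $V\subset V'$ of spaces of linear forms on $\C^n$, of dimensions $k$ and $k+1$. It defines projections $\pi_V$ onto $\C^k$ and $\pi_{V'}$ onto $\C^{k+1}$.

\begin{definition}
A closed $k$-dimensional submanifold $Z\subset\C^n$ is {\em adapted} to $(V,V')$ if
\begin{enumerate}
\item $\pi_{V'}|_Z$ is proper, and
\item over every compact subset of $\C^k$, the {\em shadow} $S=\pi_{V'}(Z)$ is a union of compact relatively open subsets.
\end{enumerate}
It is {\em tame} if its image under some automorphism is adapted to some flag.
\end{definition}

Condition (ii) is almost properness in the sense of Bishop. Both conditions hold if $\pi_V|_Z$ is proper. Hence algebraic submanifolds are tame, by Noether normalization. For $k=0$ the definition would be the projection criterion of Rosay and Rudin.

\subsection{Formal equivalences}
\begin{definition}
A {\em formal equivalence} from $f_0$ to $f_1$ is a continuous map $h:\C^n\to\C^n$ with the following properties.
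\begin{enumerate}[label=(F\arabic*)]
\item $h\circ f_0=f_1$ and $h^{-1}(A_1)=A_0$.
\item $h$ is smooth near $A_0$, and $dh$ is complex linear and invertible at the points of $A_0$.
\item $dh:A_0\to GL_n(\C)$ is homotopic to the constant map $1$.
\end{enumerate}
\end{definition}

An automorphism taking $f_0$ to $f_1$ is a formal equivalence, since $\C^n$ is contractible.

\subsection{Results}
\begin{theorem}\label{main}
Assume that $A_0$ and $A_1$ are tame. Then $f_0$ and $f_1$ are equivalent if and only if there is a formal equivalence from $f_0$ to $f_1$.
\end{theorem}

\begin{theorem}\label{summary}
Let $A_0,A_1$ be tame and $m=n-k$.
\begin{enumerate}
\item If $f_0,f_1$ belong to a smooth family of holomorphic embeddings $f_t$ which is proper on $[0,1]\times Y$, they are equivalent. The intermediate embeddings need not be tame.
\item If $H_j(Y,\Z)=0$ for $j\ge2m-1$ and $H_{2m-2}(Y,\Z)$ is free, then $f_0,f_1$ are equivalent. This applies to every contractible $Y$, and to every $Y$ if $2n\ge3k+2$.
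\item Under the hypothesis of {\rm(ii)}, every biholomorphic self-map of $A_0$ extends to an automorphism of $\C^n$.
\item If $Y$ is connected and $2n=3k+1$, there is a class in $H^k(Y,\Z)$ which vanishes if and only if $f_0,f_1$ are equivalent.
\end{enumerate}
\end{theorem}

\subsection{Examples}
Tameness cannot be dropped: for all $0<k<n$ there are embeddings of $\C^k$ into $\C^n$ which are not equivalent to a linear one (\cite{FGR}, \cite{DK}).

Codimension one must be excluded as well. The hypersurfaces $\{z_1\in\{0,1,\lambda\}\}$, $\lambda\ne0,1$, form a smooth proper family of algebraic embeddings. By Picard's theorem an equivalence between two of them induces an affine map of the $z_1$-line. So they are pairwise inequivalent.

\subsection{Conjecture}
Our arguments use linear projections. They also leave out curves in $\C^3$, where the algebraic case is known \cite{K15}.
\begin{conjecture}
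An analogous Oka principle holds for algebraic submanifolds of codimension at least two in every flexible affine variety which is an $RR$-space.
\end{conjecture}

\section{Preparations}

We write {\em p-convex} for polynomially convex and {\em $Y$-convex} for $\cO(Y)$-convex. Such sets are compact. Paths are piecewise smooth. Holomorphic maps are {\em close} on a compact set if they are uniformly close on a neighbourhood which is fixed before the accuracy is chosen.

An {\em isotopy} over a p-convex set $K$ is a path $\phi_s$, $0\le s\le1$, of injective holomorphic maps near $K$ with $\phi_0=\id$ and all $\phi_s(K)$ p-convex.

\subsection{Known results}\label{known}
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item (\cite{AL}, \cite{FR}, \cite[Ch.~4]{F}.) Every isotopy can be approximated by paths of automorphisms starting at $\id$. These are compositions of {\em overshears} $z_n\mapsto e^{a(z')}z_n+b(z')$, taken in various linear coordinates. The same holds for the flow of a time-dependent entire vector field, wherever it exists.

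The proof approximates the velocity field by Lie combinations of complete fields, and only the flows of those fields are used. It allows a compact parameter, on which the coefficients then depend continuously.

An injective holomorphic map near a convex compact set with p-convex image is a limit of automorphisms. An automorphism close to $\id$ on a convex open set is joined to $\id$, by rescaling, through automorphisms close to $\id$ on a slightly smaller set.

\item (\cite[Ch.~2 and 5]{F}.) Let $U'\Subset U$ be Stein open sets and $A$ a closed submanifold. Bounded holomorphic functions on $A\cap U$ extend to $U'$ by a bounded linear operator. On a Cartan pair the additive Cousin problem is solved by bounded linear operators.

\item Let $K$ be p-convex, $A$ closed analytic and $\Sigma\subset A$ compact. The hull of $K\cup\Sigma$ lies in $K\cup A$. It equals $K\cup\Sigma$ if $\Sigma$ is $\cO(A)$-convex and contains $K\cap A$.

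Maps close to $\id$ preserve p-convexity. Hulls are upper semicontinuous. A function plurisubharmonic near the hull of a compact set has the same maximum on the set and on its hull.

If $K\subset\C^N$ is p-convex and $N\ge2$, then $\check H^q(K)=0$ for $q\ge N$, and $\C^N\setminus K$ is $(N-1)$-connected \cite{F94}.

\item (\cite[\S\S3.10--3.11]{F}.) Let $\rho$ be strictly plurisubharmonic, with a single critical point $p$ on $\{\rho=0\}$, nondegenerate of index $j$. After a small change of $\rho$ near $p$, there are a totally real $j$-disc $H$ through $p$, numbers $\delta,c>0$ and a strictly plurisubharmonic function $\tau$ as follows. Away from $p$ the difference $\tau-\rho$ is constant, $\tau$ has no critical value in $(0,c]$, and
\[
H\subset\{\tau\le0\}\subset\{\rho\le-\delta\}\cup H,\qquad\{\rho\le\delta\}\subset\{\tau\le c\}.
\]
\end{enumerate}

\subsection{Partial equivalences}
An injective holomorphic map $\phi$ is {\em exact} near $K$ if $\phi\circ f_0=f_1$ and $\phi^{-1}(A_1)=A_0$ hold there. A map which is close to an exact one and agrees with it on $A_0$ is again exact.

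\begin{definition}
A {\em partial equivalence} over a p-convex set $K$ consists of an isotopy $\phi_s$ over $K$, a formal equivalence $h$, and a homotopy $J_s:A_0\to GL_n(\C)$ from $1$ to $dh$. We require that $h$ equal $\phi=\phi_1$ near $K$, and that $J_s=d\phi_s$ near $K\cap A_0$.
\end{definition}

Fix a compact set $B$; it will be a ball. For p-convex sets containing $B$ we write $K\prec K'$ if, for every partial equivalence over $K$, the map $\phi$ can be approximated on $B$ by the maps of partial equivalences over $K'$. This relation is transitive.

The next lemma carries the topological data along. In it, isotopies are compared up to reparametrization and up to appending nearly constant paths.

\begin{lemma}\label{update}
Let $(\phi_s,h,J_s)$ be a partial equivalence over $K_0$. Let $\phi'_s$ be an isotopy over $K\supset K_0$ which is close to $\phi_s$ on $K_0$ and whose end $\phi'$ is exact. Then $\phi_s'$ belongs to a partial equivalence over $K$ in either of the following cases.
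\begin{enumerate}
\item The closure of $K\setminus K_0$ misses $A_0$, and on it $\phi'$ and $h$ are homotopic in $\C^n\setminus A_1$ relative to $K_0$.
\item $K\setminus K_0\subset A_0$, and over $K\cap A_0$ the paths $d\phi'_s$ and $J_s$ are homotopic relative to $K_0$, through paths which start at $1$ and whose ends take $df_0$ to $df_1$.
\end{enumerate}
The homotopies exist if the added part retracts by deformation onto its intersection with $K_0$.
\end{lemma}

\begin{proof}
Near $K_0$ we interpolate linearly between the old and the new data. In case (i) the homotopy extension property in $\C^n\setminus A_1$ deforms $h$ into a map equal to $\phi'$ near $K$.

In case (ii) extend the homotopy to $A_0$ with compact support. The resulting deformation of $dh$ is induced by a deformation of $h$ in a tubular neighbourhood of $A_0$. Two maps with the same $1$-jet along $A_0$ are joined there by a straight line. These deformations satisfy (F1) and (F2) on a thin tube, and extend to $\C^n$ as in case (i).

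The last assertion is the homotopy lifting property.
\end{proof}

\begin{lemma}\label{entire}
Every partial equivalence over $K$ can be approximated by one in which $\phi$ is entire and $d\phi=dh$ on $A_0$. Such a $\phi$ is exact near $K\cup A_0$.
\end{lemma}

\begin{proof}
The invertible maps taking $df_0$ to $df_1$ form a holomorphic bundle over $A_0$ with homogeneous fibre. By the Oka--Grauert principle its section $dh$ can be deformed into a holomorphic one, with approximation near $K\cap A_0$. By the Cartan--Oka--Weil theorem, some entire map close to $\phi$ on $K$ takes $f_0$ to $f_1$ and has this differential. Adjust $h$ and $J_s$ as in Lemma~\ref{update}.
\end{proof}

\begin{lemma}\label{invert}
If $\phi_s$ belongs to a partial equivalence over $K$, then $\phi_{1-s}\circ\phi^{-1}$ belongs to a partial equivalence from $f_1$ to $f_0$ over $\phi(K)$.
\end{lemma}

\begin{proof}
The map $h$ embeds a closed neighbourhood $U$ of $K\cup A_0$, which we take to be a manifold with boundary. Both complements $\C^n\setminus A_i$ are simply connected. By excision, their reduced homology groups are the shifted homology groups of the pairs $(U,U\setminus A_0)$ and $(h(U),h(U)\setminus A_1)$.

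So $h$ is a homotopy equivalence of the complements. It is therefore one relative to $U\setminus A_0$, and has a homotopy inverse equal to $h^{-1}$ on $h(U)\setminus A_1$. This inverse, with the path $J_{1-s}J_1^{-1}$, gives the required data.
\end{proof}

\section{Projection Method}

We show that a tame submanifold can be adapted to any flag by a small change. Say that $Z$ is {\em well adapted} to $(V,w)$ if it is adapted to $(V,V+\C w')$ for all linear forms $w'$ near $w$, and $\Re w$ is bounded below on $Z\cap\pi_V^{-1}(C)$ for every compact $C$.

\begin{lemma}\label{cone}
Let $Z$ be adapted to $(V,V')$ and let $w\notin V'$. There are shears $w\mapsto w+b\circ\pi_{V'}$, arbitrarily close to $\id$ on a given compact set, which make $Z$ well adapted to $(V,w)$.
\end{lemma}

\begin{proof}
Put $x=\pi_V$ and choose $x_0\in V'\setminus V$. Choose polydiscs $P_j=\{\|x\|\le R_j,\ |x_0|\le T_j\}$ exhausting $\C^{k+1}$, with $P_1$ large, and compact relatively open subsets $L_j$ of $S\cap\{\|x\|\le R_j\}$ such that $S\cap P_j\subset L_j\subset P_{j+1}$. Let
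\[
O_j=\big(S\cap\{\|x\|\le R_j,\ |x_0|\le T_{j+2}\}\big)\setminus L_j .
\]
The compact sets $P_j\cup L_j$ and $O_j$ are disjoint, and their union is p-convex by (P3).

We choose polynomials $b_j$ inductively. Let $C_j\ge\max(j,C_{j-1})$ bound $|z|+|b_1+\dots+b_{j-1}|$ on the part of $Z$ over $P_{j+2}$. Take $|b_j|<2^{-j}\varepsilon$ on $P_j\cup L_j$ and $|b_j-10C_j|<1$ on $O_j$. Put $b=\sum b_j$.

Consider a point of $Z$ with $\|x\|\le R_j$. If it lies over $L_j$, then after the shear $|w'|\le3C_j$ for all $w'$ near $w$. Otherwise let $i\ge j$ be the largest index such that it does not lie over $L_i$. Then it lies over $O_i$. After the shear $\Re w\ge7C_i$, while the other coordinates are at most $C_i$. So $\Re w'\ge5C_i$.

These estimates give the lower bound and the properness of $(x,w')$. The gap between $3C_j$ and $5C_j$ provides the compact open subsets of the new shadow.
\end{proof}

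\begin{lemma}\label{rotate}
Let $Z$ be adapted to $(V,V')$ and let $(V_1,V_1')$ be another flag. There are automorphisms $\nu$, arbitrarily close to $\id$ on a given compact set, such that $\nu(Z)$ is adapted to $(V_1,V_1')$. If $z_1\in V\cap V_1$, then $\nu$ can be chosen to preserve $z_1$.
\end{lemma}

\begin{proof}
Lemma~\ref{cone} changes $V'$ and keeps $V$. We now keep $V'$ and change $V=\langle x_1,x''\rangle$ into $\langle x_0,x''\rangle$.

Let $L_j$ be a compact relatively open subset of $S\cap\{|x_1|,\|x''\|\le j+1\}$ which contains all its points with $|x_0|\le j$. For large $j_0$ and rapidly increasing $N_j$, the function
\[
b(x_1)=\sum_{j\ge j_0}\big(x_1/(j+\tfrac12)\big)^{N_j}
\]
is small on a given disc, and $|b|>j+\max_{L_j}|x_0|$ on $|x_1|=j+1$ for $j\ge j_0$. The points of $L_j$ with $|x_0+b(x_1)|\le j$ and $\|x''\|\le j$ therefore form a compact open subset of the part of $S$ defined by these inequalities. These subsets exhaust $S$. So the shear $x_0\mapsto x_0+b(x_1)$ does what is required.

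Any two flags are joined by finitely many changes of these two kinds. The same is true among flags with $z_1\in V$, and then all the shears preserve $z_1$.
\end{proof}

\begin{proposition}\label{dense}
Let $Z$ be tame, let $V$ have dimension $k$ and let $w\notin V$. The automorphisms $\Xi$ for which $\Xi(Z)$ is well adapted to $(V,w)$ are dense in the automorphism group.
\end{proposition}

\begin{proof}
We may assume that $Z$ is adapted to some flag. By (P1) it suffices to approximate a composition of overshears. An overshear preserves adaptedness to a flag whose larger space kills its direction. Before each factor, insert a map from Lemma~\ref{rotate} which produces such a flag. At the end apply Lemmas~\ref{rotate} and~\ref{cone} once more.
\end{proof}

\begin{proposition}\label{fix}
Let $Z$ be adapted to a flag with $z_1\in V$. Let $\theta_s$ be an isotopy over $N$ which preserves $z_1$, with $\theta_s(N)\cap Z=\emptyset$ for all $s$. Then $\theta_1$ can be approximated on $N$ by automorphisms which preserve $z_1$ and fix $Z$ pointwise.
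\end{proposition}

\begin{proof}
Let $\mathfrak l$ be the closure of the Lie algebra generated by the complete fields which kill $z_1$ and vanish on $Z$. By (P1), Theorem~B and the Oka--Weil theorem, it is enough to find for each $p\notin Z$ an $\cO(\C^n)$-submodule of $\mathfrak l$ which spans $\ker dz_1$ at $p$.

Suppose first that $Z$ is well adapted to $(V,w)$. Only countably many points of $Z$ have the same image under $\pi_V$ as $p$. Generic forms $w_1,w_2$ near $w$ separate $p$ from all of them. Hence there are entire functions $Q_i$ of $(\pi_V,w_i)$ which vanish on $Z$ but not at $p$.

Choose non-zero constant fields $\partial_i$ killing $V$ and $w_i$, where we may assume $\partial_2w_1\neq0$. Choose a linear form $\ell$ with $\partial_1\ell=1$ and $\partial_2\ell=0$. For $a_i\in Q_i\ker\partial_i$ we use the identity of Kaliman and Kutzschebauch \cite{KK}:
\[
[a_1\partial_1,\ell a_2\partial_2]-[\ell a_1\partial_1,a_2\partial_2]=a_1a_2\partial_2 .
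\]
The four fields on the left are complete, kill $z_1$ and vanish on $Z$. Thus $\mathfrak l\supset Q_1Q_2\,\cO(\C^n)\,\partial_2$. As $w_2$ and $\partial_2$ vary, these modules span $\ker\pi_V$ at $p$.

In general, take finitely many spaces $V\ni z_1$ whose kernels span $\ker dz_1$. For each of them apply the above to $\nu(Z)$, where $\nu$ comes from Lemmas~\ref{cone} and~\ref{rotate} and is close to $\id$ near $p$. Then pull the modules back by $\nu$.
\end{proof}

\section{Convex Bumps}

\subsection{Bumps away from the submanifold}
\begin{proposition}\label{off}
Let $A_1$ be tame and let $K\supset B$ be p-convex. Suppose that, in the coordinates given by some automorphism, $C=K\cap\{\Re z_1\ge-2\}$ is convex and misses $A_0\cup B$. Then $K\cap\{\Re z_1\le1\}\prec K$.
\end{proposition}

\begin{proof}
Let $\phi_s$ be the given isotopy. Choose compact convex neighbourhoods $C'\subset\operatorname{int}C''$ of $C$ such that $C''$ misses $A_0$ and $\phi$ is exact near $C''\cap\{\Re z_1\le1\}$.

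Approximate $\phi_s$ by a path of automorphisms ending at $\Phi$. By Proposition~\ref{dense} we may assume that $Z=\Phi^{-1}(A_1)$ is well adapted to some $(V,w)$ with $z_1\in V$. It misses $C''\cap\{\Re z_1\le1\}$. Our task is to move the rest of $C'$ off $Z$.

Let $v\ne0$ be a vector killed by $V$ and $w$. Since $\Re w$ is bounded below on $Z$ over compact subsets of $\C^k$, there are a point $b\in\C^{n-1}$ and an open set $G$ such that
\[
G+\C v=G,\qquad G\cap Z=\emptyset,\qquad z_1(C')\times\{b\}\subset G .
\]

Let $N=C'\cap\{\Re z_1=0\}$, so that $z_1(N)$ is a segment. Choose a polynomial map $a$ with $(z_1,a(z_1))\in\operatorname{int}C''$ on this segment. Shrink the slices $N\cap\{z_1=\text{const}\}$ linearly to very small sets around $a(z_1)$. Then translate them along $(1-s)a(z_1)+sb$.

The shrinking takes place inside $C''$. The set $Z\cap\{\Re z_1=0\}$ has real dimension at most $2k-1$, and $2k<2n-2$. So the translation also avoids $Z$, after we add a small generic constant to $a$ and $b$. Proposition~\ref{fix} gives an automorphism $\theta$ which preserves $z_1$, fixes $Z$, and maps $N$ into $G$. For some $\delta\in(0,1)$ it maps $C'\cap\{|\Re z_1|\le\delta\}$ into $G$.

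Now define
\[
\psi_s(z)=\theta^{-1}\big(\theta(z)+s\,e^{Mz_1}v\big),\qquad0\le s\le1 .
\]
For large $M$ the set $\psi_1(C')$ misses $Z$, for the following reasons.
\begin{itemize}
\item Where $\Re z_1\le-\delta$, the maps $\psi_s$ tend to $\id$ on compact sets.
\item Where $|\Re z_1|\le\delta$, the point $\theta(z)+e^{Mz_1}v$ lies in $G$.
\item Where $\Re z_1\ge\delta$, the translation tends to infinity, and the projection along $v$ is proper on $Z$.
\end{itemize}

Thus $\Phi\psi_1$ is close to $\phi$ on $K_0=K\cap\{\Re z_1\le-1\}$, and $\Phi\psi_1(C')$ misses $A_1$. By (P2) there is a map $\gamma$, close to $\id$ on $K$, with $\gamma\circ f_0=(\Phi\psi_1)^{-1}\circ f_1$. Then $\Phi\psi_1\gamma$ is exact near $K$.

Follow the path to $\Phi$, then $\Phi\psi_s$, then the straight line from $\id$ to $\gamma$. This is an isotopy over $K$, and Lemma~\ref{update}(i) applies to $K_0\subset K$.
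\end{proof}

\subsection{Bumps inside the submanifold}
Let $B'\supset B$ be p-convex. Let $\Sigma\supset f_0^{-1}(B')$ be a $Y$-convex, smoothly bounded, strictly pseudoconvex set. Suppose that, in a Runge coordinate ball with coordinates $x=(\zeta,x')$, the part $P$ of $\Sigma$ where $\Re\zeta\ge-3$ is compact and convex. Suppose also that $\partial\Sigma$ is strictly convex there and that $f_0(P)$ misses $B'$. For $c>-3$ put
\[
\Sigma^c=\Sigma\setminus\{x\in P:\Re\zeta>c\}.
\]
These sets are $Y$-convex, and $(\Sigma^c,P)$ is a Cartan pair.

\begin{proposition}\label{in}
$B'\cup f_0(\Sigma^0)\prec B'\cup f_0(\Sigma)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{entire} we may assume that $\phi$ is entire. We first enlarge $\Sigma$ slightly, keeping $f_0(\Sigma^0)$ in the domain of the isotopy. Let $K_0$ be the set $B'\cup f_0(\Sigma^{-2})$ formed before the enlargement. Choose p-convex neighbourhoods $K_1\subset\operatorname{int}K_2$ of $K_0$ in that domain, with $f_0^{-1}(K_2)\subset\operatorname{int}\Sigma^{-1}$. Put $W_i=\phi(K_i)$.

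\smallskip
{\em Step 1: a path of maps.} Apply (P1) to a tubular neighbourhood of $f_0(P)$. After changing the source coordinates by an automorphism, $f_0$ is close to $x\mapsto(x,0)$ on $P$. Moreover $\phi$ is injective with Runge image on a convex neighbourhood $U$ of $f_0(P)$, and the isotopy is defined on a convex neighbourhood $U_0\subset U$ of $f_0(P\cap\Sigma^0)$.

Approximate $\phi_s$ by a path of automorphisms ending at $\Phi$, and approximate $\phi|_U$ by an automorphism $\Phi'$. By (P1) there is a path of automorphisms $\Lambda_\sigma$ from $\Phi$ to $\Phi'$, all close to $\phi$ on $U_0$ (shrunk slightly). By (P2) and the implicit function theorem there are small maps $a_\sigma$ near $\Sigma^0$ and $b_\sigma$ near $P$, zero for $\sigma=0$, with
\[
\Phi(f_0+a_\sigma)=\Lambda_\sigma(f_0+b_\sigma)\quad\text{near }\Sigma^0\cap P .
\]
This defines holomorphic maps $e_\sigma$ near $\Sigma$. We have $e_0=\Phi f_0$, the map $e_1$ is close to $f_1$ on $\Sigma$, and every $e_\sigma$ is close to $f_1$ on $\Sigma^0$.

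Each $e_\sigma$ embeds both $\Sigma^0$ and $P$. However, $e_\sigma(P\setminus\Sigma^0)$ may meet $W_2$ or $e_\sigma(\Sigma\setminus P)$. We reparametrize so that the paths are constant on two end intervals.

\smallskip
{\em Step 2: a path of embeddings.} On $P$ put $p_\sigma=\Lambda_\sigma^{-1}e_\sigma$. This map is close to $(x,0)$; let $u_\sigma$ be its first component. Choose a smooth function $c(\sigma)\ge-\frac12$ which equals $-\frac12$ outside the end intervals and exceeds $\max_P\Re\zeta+1$ at $\sigma=0,1$. For $\Re\lambda=c(\sigma)$ consider the slices
\begin{align*}
N_{\sigma,\lambda}&=p_\sigma(P)\cap\{z_1=\lambda\},\\
L_{\sigma,\lambda}&=\Lambda_\sigma^{-1}\big(W_2\cup e_\sigma(\Sigma^{-1})\big)\cap\{z_1=\lambda\}.
\end{align*}
They are disjoint and their union is p-convex. Indeed, by (P3), $e_\sigma$ embeds $\Sigma^0$ with $W_2\cup e_\sigma(\Sigma^0)$ p-convex. On the end intervals the same holds for all of $\Sigma$.

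After a slight enlargement, $N_{\sigma,\lambda}$ is a graph over a convex set. Shrink it within itself towards a point which depends continuously on $(\sigma,\lambda)$.

These points form a section, over a compact set of dimension at most two, of the family $\C^{n-1}\setminus L_{\sigma,\lambda}$. The family is open, and its members are $2$-connected by (P3), since $n\ge4$. So the section is homotopic through sections to a constant one with $|z_2|$ large. This follows from Michael's selection theorem \cite[Theorem~1.2]{Mi}, by which a lower semicontinuous, equi-locally connected family of closed $2$-connected sets admits extension of selections over spaces of dimension three. To make the members closed, replace them by the graphs of the reciprocal distance to the complement of the family.

Move the shrunk slices along this homotopy and keep $L_{\sigma,\lambda}$ fixed. The unions stay p-convex if the slices were shrunk enough. Apply (P1) with the parameter $(\sigma,\lambda)$. Then approximate the coefficients by functions smooth in $\sigma$ and polynomial in $\lambda$. We obtain automorphisms $\theta_\sigma$ preserving $z_1$, and numbers $R>0$ and $0<\delta<\frac14$, such that in the region $|\Re z_1-c(\sigma)|\le\delta$
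\begin{equation}\label{sep}
\begin{aligned}
|z_2|&>R&&\text{on }\theta_\sigma p_\sigma(P),\\
|z_2|&<R&&\text{on }\theta_\sigma\Lambda_\sigma^{-1}\big(W_2\cup e_\sigma(\Sigma^{-1})\big).
\end{aligned}
\end{equation}

The function $E_\sigma=\exp\big(M(u_\sigma-c(\sigma))\big)$ tends to $0$ near $P\cap\Sigma^{-1}$ as $M\to\infty$. By (P2) there are functions $\eta_\sigma$ near $\Sigma$ with $\eta_\sigma\to0$ on $\Sigma^{-1}$ and $\eta_\sigma-E_\sigma\to0$ on $P$. Let $v$ be the last basis vector and put
\[
\tilde e_\sigma=\Lambda_\sigma\theta_\sigma^{-1}\big(\theta_\sigma\Lambda_\sigma^{-1}e_\sigma+\eta_\sigma v\big).
\]

Let $M$ be large. On $P$, the map $\tilde e_\sigma$ is a small perturbation of the embedding $\theta_\sigma p_\sigma$, followed by an automorphism. So it embeds $P$. Outside $P\cap\{\Re u_\sigma>c(\sigma)-\delta\}$ it is close to the embedding $e_\sigma$. The remaining points are mapped off $W_2\cup\tilde e_\sigma(\Sigma^{-1})$. This follows from \eqref{sep} where $\Re u_\sigma\le c(\sigma)+\delta$, and from the size of $E_\sigma$ elsewhere.

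Hence $\tilde e_\sigma$ embeds $\Sigma$, and $\tilde e_\sigma^{-1}(W_2)\subset\operatorname{int}\Sigma^{-1}$. At $\sigma=0,1$ it is close to $e_\sigma$. We prefix the straight line from $e_0$ to $\tilde e_0$ and call the new path $e_\sigma$ again.

\smallskip
{\em Step 3: a path of automorphisms.} Choose a $Y$-convex neighbourhood $\Sigma_1$ of $\Sigma$ near which all $e_\sigma$ are embeddings, with $e_\sigma^{-1}(W_2)\subset\operatorname{int}\Sigma$. Let $X_\sigma$ be the hull of $W_2\cup e_\sigma(\Sigma)$. We claim that a small perturbation, fixing $e_0$, puts $X_\sigma$ into any prescribed neighbourhood of the original set $W_2\cup e_\sigma(\Sigma_1)$.

We use a theorem of Forstneri\v c and Ritter \cite[Theorem~15]{FRi}. Let $X$ be Stein of dimension less than $n$. A holomorphic map from a neighbourhood of an $\cO(X)$-convex set to $\C^n$ which avoids a closed ball can be approximated by proper holomorphic maps $X\to\C^n$ avoiding that ball.

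Let $\beta$ be a ball which misses $W_2\cup e_\sigma(\Sigma_1)$ for $\sigma$ in an interval $I$. Approximate $e_\sigma$ by a polynomial in $\sigma$, and apply the theorem to $\Sigma_1\times I\subset Y\times\C$, which has dimension $k+1<n$. The image of the proper map is analytic and misses $\beta$. After a cut-off in $\sigma$, (P3) shows that $X_\sigma$ misses $\beta$ on a slightly smaller interval. This property is open. Finitely many such steps prove the claim. None is needed near $\sigma=0$, because $W_2\cup e_0(\Sigma)$ is p-convex.

Let $\rho$ be plurisubharmonic on $Y$, negative on $\Sigma$ and positive outside a compact subset of $\operatorname{int}\Sigma_1$. Let $r$ be the holomorphic retraction of a tube around the unperturbed manifold. The function $\max(\rho\circ r,0)$ extends by zero near $W_2$, so by (P3) it vanishes on $X_\sigma$. Consequently $e_\sigma(\operatorname{int}\Sigma_1)$ is a closed submanifold of a neighbourhood of $X_\sigma$. We may now assume that $e_\sigma$ is polynomial in $\sigma$.

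By (P2) there are maps $\alpha_\sigma$, close to $\id$ on $W_1$ and holomorphic in $\sigma$, with $\alpha_0=\id$ and $\alpha_\sigma e_0=e_\sigma$ there. The compact set $\bigcup_\sigma\{\sigma\}\times X_\sigma$ is p-convex, being fibred over a real interval. Near it, the Cartan--Oka--Weil theorem gives a time-dependent field which equals $\partial_\sigma e_\sigma$ on the submanifolds and approximates the velocity of $\alpha_\sigma$ near $\alpha_\sigma(W_1)$.

Approximate this field by an entire one and apply (P1). We get a path of automorphisms $\psi_\sigma$, close to $\id$ on $W_1$, with $\psi_1\Phi f_0$ close to $f_1$ on the original $\Sigma$.

By (P2) there is $\gamma$, close to $\id$ on $\phi(B')\cup f_1(\Sigma)$, with $\gamma f_1=\psi_1\Phi f_0$. Then $\gamma^{-1}\psi_1\Phi$ is exact near $B'\cup f_0(\Sigma)$. It is the end of an isotopy which is close to $\phi_s$ on $K_0$. Lemma~\ref{update}(ii) completes the proof.
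\end{proof}

\section{Handles}

We need two results of Kutzschebauch and Wold \cite[Prop.~4.1 and Cor.~4.4]{KW}, numbered as in the arXiv version. In both, $H$ is a compact smooth manifold of dimension less than $n$.
\begin{enumerate}[label=(H\arabic*),leftmargin=*]
\item Let $e_s$ be a path of injective maps of $C\cup H$ which are totally real embeddings on $H$, with $e_s(C)$ p-convex. An arbitrarily small smooth perturbation away from $C$ puts the hull of $e_s(C\cup H)$ into a prescribed neighbourhood of that set. No perturbation is needed at an end where the set is p-convex.
\item Let $K$ be compact, $H$ totally real and $U\supset K$ open. There is $\beta>0$ such that, for $H'$ sufficiently $C^1$-close to $H$, the hull of $K\cup H'$ lies in $U\cup H'$ whenever it lies within distance $\beta$ of $K\cup H'$.
\end{enumerate}

\begin{proposition}\label{handle}
Let $K\supset B$ and $K\cup H$ be p-convex, where $H$ is a smooth totally real disc of dimension $j\le n-1$ with boundary in $K$. Assume one of the following:
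\begin{enumerate}[label=\rm(\alph*)]
\item $H\cap A_0=\emptyset$;
\item $H\subset A_0$, and $K\cup H=B'\cup f_0(\Sigma)$ for a p-convex set $B'\subset K$ and a $Y$-convex set $\Sigma\supset f_0^{-1}(B')$.
\end{enumerate}
Then $K\prec K\cup H$.
\end{proposition}

\begin{proof}
In case (b) we assume that $\phi$ is as in Lemma~\ref{entire}. Let $K_1$ be a small p-convex neighbourhood of $K$ in the domain of the isotopy. All changes below are made on $H$ away from $K_1$.

{\em The final position.} In case (b) it is $\phi|_H$, and $\phi(K\cup H)$ is p-convex by (P3). In case (a) it is $h|_H$, after the following adjustment.

Put $D=\phi(K_1)$. The spaces $\C^n\setminus A_1$ and $\C^n\setminus(A_1\cup D)$ are simply connected. By Alexander duality, their relative homology in degree $i$ is $\check H^{2n-i}(D,D\cap A_1)$. This group vanishes for $i\le n$, by (P3) and because $\check H^q(D\cap A_1)=0$ for $q>k$. So the pair is $n$-connected. We may therefore deform $h$ so that it maps $H\setminus K_1$ off $D$.

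{\em A smooth isotopy.} The complements of the sets $\phi_s(K_1)$ are identified by a diffeotopy and are $(n-1)$-connected. Hence $\phi_s$ extends to a continuous path of maps $e_s$ on $H$, from the inclusion to the final position, with $e_s(H\setminus K_1)\cap\phi_s(K_1)=\emptyset$.

Extend $d\phi_s$ to a path of maps $H\to GL_n(\C)$ starting at $1$. In case (b) take $J_s$ for this path. Its restriction to $TH$ makes $e_s$ a path of formal totally real immersions. Gromov's h-principle for totally real immersions holds in parametric, relative and $C^0$-dense form \cite[Ch.~19]{EM}. So we may assume that the $e_s$ are totally real immersions. In case (b) the end $e_1=\phi$ is kept. As $2j+1<2n$, general position makes them embeddings.

Lifting the homotopy to frames, we extend $e_s$ to a smooth map which is $\bar\partial$-flat along $H$ and has invertible differential there. In case (b) this path of differentials is homotopic to $J_s$ with fixed ends.

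{\em A holomorphic isotopy.} Apply (H1) with $C=(K\cup H)\cap K_1$ and a sufficiently thin neighbourhood. Next use Mergelyan's theorem for a p-convex union of a compact set and a totally real manifold \cite{MOW}, with a partition of unity in $s$. It gives entire maps $F_s$ which are close to $\phi_s$ on a fixed neighbourhood $U$ of $K$, and close to $e_s$ on $H$ together with their derivatives. We take $F_0=\id$, and $F_1=\phi$ in case (b). In case (a) we add a small correction from (P2), so that $F_1f_0=f_1$ near $K$.

The maps $F_s$ are injective near $U\cup H$, after shrinking $U$. By (H2) and the semicontinuity of hulls, the hull of $F_s(K\cup H)$ lies in $F_s(U\cup H)$. So $F_s^{-1}$ is holomorphic near this hull, and is a limit of polynomials there. Since $K\cup H$ is p-convex, so is $F_s(K\cup H)$.

Thus $F_s$ is an isotopy over $K\cup H$. Its end is exact; in case (a) this is because $F_1|_H$ is uniformly close to $h|_H$. Lemma~\ref{update}(i), respectively (ii), applies.
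\end{proof}

\section{Proof of the Main Theorem}

\begin{proposition}\label{balls}
Let $A_1$ be tame. Let $B\subset B_R$ be concentric closed balls, in the coordinates given by any automorphism. Then $B\prec B_R$.
\end{proposition}

\begin{proof}
Let $r$ be the radius of $B$. A partial equivalence over $B$ is also one over a concentric ball $B'$ of slightly larger radius $r'$. Choose $R'$ with $R'^2>R^2+3$ such that $A_0$ is transverse to the sphere of radius $R'$.

\smallskip
{\em Step 1: along $A_0$.} The sublevel sets of a Morse perturbation of $|f_0|^2$ lead from a small neighbourhood of $f_0^{-1}(B')$ to arbitrarily large subsets of $Y$. A noncritical interval is crossed by finitely many bumps as in Proposition~\ref{in}. A critical level is crossed by (P4), Proposition~\ref{handle}(b) and further bumps. We obtain an approximating partial equivalence over $B'\cup f_0(\Sigma)$, with $\Sigma\supset f_0^{-1}(B_{R'})$.

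\smallskip
{\em Step 2: a family of domains.} Let $g=(g_1,\dots,g_l)$ be entire functions generating the ideal of $A_0$ near $B_{R'+1}$. Put
\[
u=|z|^2+\varepsilon\log|g|^2,\qquad\rho_s=\widetilde{\max}\big(u-s,\ |z|^2-R'^2\big),
\]
where $\widetilde{\max}$ is a regularized maximum of small width. The sets $D_s=\{\rho_s\le0\}$ are p-convex, and near $A_0$ they do not depend on $s$.

Take $s_0\in(r^2,r'^2)$ and $s_1=R^2+1$. For small $\varepsilon$, the set $D_{s_0}$ is a neighbourhood of $B$ inside the domain obtained in Step~1, and $D_{s_1}\supset B_R$. It remains to show $D_{s_0}\prec D_{s_1}$.

Consider a boundary point of $D_s$ where the second argument of the maximum matters. There $|z|$ is near $R'$ and $|g|$ is exponentially small in $1/\varepsilon$. Also $d\rho_s=d|z|^2+a\varepsilon\,d\log|g|^2$ with $0\le a\le1$. On unit vectors tangent to $A_0$ at the nearest point, the second term is $O(\varepsilon)$. By transversality $d\rho_s\ne0$. So only the critical points of $u$ matter.

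We claim that they have index at most $k+1$. Near $A_0$, the size of $|g|$ is comparable to the distance from $A_0$, and that of $d\log|g|^2$ to $1/|g|$. Since $|z|$ is bounded below, $|g|\asymp\varepsilon$ at these critical points. On the real hyperplane $d|g|^2(\xi)=0$ the real Hessian of $u$ is
\[
2|\xi|^2+\Re q(\xi)+2\varepsilon\,|dg(\xi)|^2/|g|^2 ,
\]
where $q$ is a complex quadratic form bounded independently of $\varepsilon$.

Let $T$ be the tangent space of $A_0$ at the nearest point. There is a real $k$-dimensional subspace $T_+\subset T$ on which $\Re q\ge0$. If $\xi^\perp$ is the component of $\xi$ in $T^\perp$, then $|dg(\xi)|\ge c|\xi^\perp|-C\varepsilon|\xi|$. Moreover $\varepsilon/|g|^2\asymp1/\varepsilon$. So the displayed form is positive on $T_+\oplus T^\perp$ for small $\varepsilon$.

The Hessian is therefore positive on a subspace of dimension $k+2(n-k)-1$, which proves the claim. The bound survives a small perturbation which makes $u$ a Morse function with distinct critical values, with $s_0,s_1$ regular.

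\smallskip
{\em Step 3: crossing the levels.} We use the exposing theorem of Diederich, Forn\ae ss and Wold \cite[Theorems~1.1 and~1.3]{DFW}. Let $p$ be a smooth strictly pseudoconvex boundary point of a bounded domain with p-convex closure. Then an automorphism maps the closure into a closed ball so that only $p$ goes to the sphere. A disconnected domain may first be joined up by thin strictly pseudoconvex $1$-handles away from $p$.

In such coordinates, small caps at $p$ cut off by a real hyperplane are convex. This persists under $C^2$-small changes of the domain.

Let $s$ be a regular value. Cover the part of $\partial D_s$ which moves with $s$ by finitely many such caps, disjoint from $A_0\cup B$. For $s'<s<s''$ near $s$, use a partition of unity to pass from $\rho_{s'}$ to $\rho_{s''}$ one cap at a time. Proposition~\ref{off} applies at each step, so $D_{s'}\prec D_{s''}$.

At a critical value apply (P4) to $u$. The handle misses $A_0$ and has dimension at most $k+1\le n-1$. Proposition~\ref{handle}(a) takes us across it. The argument for regular values, with $\tau$ in place of $u$, then takes us past the critical level. Hence $D_{s_0}\prec D_{s_1}$.
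\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $h$ be a formal equivalence. Take a small ball disjoint from $A_0$, and an affine isotopy moving it off $A_1$. Since $\C^n\setminus A_1$ is connected, we can deform $h$ to obtain a partial equivalence over this ball.

Call the image of a closed ball under an automorphism a {\em cell}. Let $\phi$ belong to a partial equivalence over a cell $K$. By Proposition~\ref{balls} we may approximate it by one over an arbitrarily large concentric cell $K'$.

As $\phi$ is a limit of automorphisms near $K'$, there is a cell $L\supset\phi(K')$ on which $\phi^{-1}$ is defined. By Lemma~\ref{invert}, $\phi^{-1}$ belongs to a partial equivalence from $f_1$ to $f_0$ over $L$. Since $A_0$ is tame, Proposition~\ref{balls} applies to it too. We then invert once more.

Repeating this, we get exact maps $\phi^j$ near increasing cells $K_j$. Both $K_j$ and $\phi^j(K_j)$ contain the ball of radius $j$, and $\phi^{j+1}$ is as close to $\phi^j$ on $K_j$ as we like. If the errors decrease fast enough, the maps $\phi^j$ and their inverses converge locally uniformly. The limit is an automorphism $\Phi$ with $\Phi\circ f_0=f_1$.
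\end{proof}

\section{Consequences}

\begin{proof}[Proof of Theorem~\ref{summary}]
(i) Lift the path $df_t$ to a path $J_t:A_0\to GL_n(\C)$ with $J_0=1$ and $J_t\,df_0=df_t$. The smooth isotopy extension theorem gives a diffeotopy $h_t$ with $h_tf_0=f_t$ and $dh_t=J_t$ along $A_0$. Then $h_1$ is a formal equivalence.

(ii) The hypothesis says that $H^j(Y,G)=0$ for $j\ge2m-1$ and all abelian groups $G$. The differentials $df_i$ are sections of a bundle with connected structure group whose fibre is the Stiefel manifold of $k$-frames in $\C^n$. This fibre is $2m$-connected, so $df_0$ and $df_1$ are homotopic.

Lifting the homotopy gives $J:A_0\to GL_n(\C)$, homotopic to $1$, with $J\,df_0=df_1$. It defines an embedding $h$ of a closed tubular neighbourhood $T$ of $A_0$. We must extend $h$ over $\C^n\setminus T$ with values in $\C^n\setminus A_1$. This space is $(2m-2)$-connected by general position. So the obstructions lie in the groups
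\[
H^{j+1}\big(\C^n,T;\pi_j(\C^n\setminus A_1)\big)=H^j\big(Y;\pi_j(\C^n\setminus A_1)\big),\qquad j\ge2m-1,
\]
which vanish.

Finally, $Y$ has the homotopy type of a complex of dimension at most $k$. So the hypothesis holds when $k\le2m-2$, that is, when $2n\ge3k+2$.

(iii) Apply (ii) to $f_0$ and $f_0\circ\alpha$, for an automorphism $\alpha$ of $Y$.

(iv) Here $k=2m-1$. The homotopy from $df_0$ to $df_1$ exists and is unique up to homotopy, because $k+1\le2m$. Hence the germ of $h$ along $A_0$ is determined up to homotopy by (F2) and (F3). We have $\pi_{2m-1}(\C^n\setminus A_1)=\Z$. So the only obstruction to extending this germ is a well-defined class in $H^k(Y,\Z)$.
\end{proof}

\end{document}
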